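# Typical extreme lattices in high dimensions: symmetries and decorrelation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations in dimensions $8\le d\le 19$ suggested that typical extreme lattices have almost no symmetries, that they decorrelate faster than the worst packer $A_d$, and that symmetric lattices decorrelate slowly. We prove quantitative forms of these statements for all large $d$, using the uniform distribution on all extreme lattices. All but a fraction $e^{-d}$ of them have at most $\exp[(\ln d)^{3+o(1)}]$ symmetries and a correlation length $\xi=O(\sqrt{d\ln\ln d})$, against $\sqrt{d\ln d}$ for $A_d$ and $D_d$. They also satisfy $\xi\le(\ln d)^{1+o(1)}\sqrt{\ln(d+2^d\phi)}$, where $\phi$ is the packing fraction. Under a weak form of Venkatesh's conjecture on $\phi$, their number of symmetries is bounded by an absolute constant. Finally, every lattice obeys $\ln|\mathrm{Aut}|\le\xi^2(\ln d)^{3+o(1)}$, and extreme lattices attain this bound up to logarithmic factors.

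## I. Introduction

How densely can equal spheres be packed when their centers form a lattice in $\mathbb R^d$? For large $d$ the maximal packing fraction $\phi_{\max}(d)$ is known only up to an exponential factor [1]. Minkowski's bound $\phi_{\max}\ge 2^{-d}$ was improved by Klartag to $cd^22^{-d}$ [2], and by a further factor $\ln\ln d$ in Ref. [3]. Venkatesh conjectured that $2^d\phi_{\max}$ grows at most polynomially [4].

The local maxima of the packing fraction are the *extreme* lattices [5]. Their number $E_d$, up to similarity, is at most $\exp[O(d^2\ln d)]$ by a theorem of van Woerden [6]. Moshchevitin [7] recently proved that
$$E_d\ge\exp\left[\tfrac12d^2\ln d-O(d^2)\right].\tag{1}$$
These counts do not say what a typical extreme lattice looks like.

One expectation comes from the *decorrelation principle* of Torquato and Stillinger [8], according to which unconstrained correlations fade as $d$ grows. Zachary and Torquato extended it to periodic packings by smoothing the pair correlation function [9]. Andreanov, Scardicchio and Torquato [10] tested it on extreme lattices with $8\le d\le19$. Their typical lattices had very few symmetries and were less correlated than $A_d$, and the correlation length tended to grow with the symmetry group. They asked whether these trends survive as $d\to\infty$. Much is known rigorously about Haar-random lattices [11], but the extreme lattices form a set of Haar measure zero, so those results do not apply.

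We prove versions of all three trends. The correlation length $\xi$, defined in Sec. II, is the distance at which a smoothed pair correlator falls to $3/2$, in units of the sphere diameter. One statement uses the hypothesis
$$2^n\phi_{\max}(n)\le\exp(n/\ln^4n)\quad\text{for all large }n,\tag{V}$$
which is far weaker than Venkatesh's conjecture. Throughout, $C$ denotes absolute constants and $d$ is sufficiently large.

**Theorem 1.** *All but a fraction $e^{-d}$ of the similarity classes of extreme lattices satisfy*

- *(a) $\xi\le C\sqrt{d\ln\ln d}$,*
- *(b) $\xi\le C\ln d\,\ln\ln d\,\sqrt{\ln(d+2^d\phi)}$,*
- *(c) $\ln|\mathrm{Aut}|\le C(\ln d)^3(\ln\ln d)^2$,*
- *(d) $|\mathrm{Aut}|\le C$, provided that (V) holds.*

*The same is true of perfect lattices.*

Parts (a)–(c) are unconditional. By (b), typical extreme lattices either decorrelate within a polylogarithmic distance or beat Minkowski's bound by a superpolynomial factor.

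**Theorem 2.** *The lattices $A_d$ and $D_d$ have $\xi\ge\sqrt{d\ln d}/2\pi$. Every densest lattice satisfies (a) and (b). Every interval $n<d\le3n$ contains a dimension in which the densest lattices have $\xi\le C\sqrt{\ln d}$.*

Thus $A_d$ and $D_d$ decorrelate more slowly than both the typical and the densest lattices. This answers two questions of Ref. [10] for our measure of correlation.

**Theorem 3.** *Every lattice satisfies $\ln|\mathrm{Aut}|\le C\xi^2(\ln d)^3\ln\ln d$. Conversely, if $d=mn$ with $n$ large and $m\le2^n$, some extreme lattice has $|\mathrm{Aut}|\ge m!$ and $\xi^2\le Cm$.*

Sec. II fixes notation and states the tools. Sec. III describes an operation that generates extreme lattices, and Sec. IV uses it to bound the projections of a typical lattice. Symmetries are treated in Sec. V and decorrelation in Sec. VI. Sec. VII lists what remains open, and the Appendix constructs the lattices of Theorem 3.

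## II. Definitions

A lattice $\Lambda\subset\mathbb R^d$ is always scaled so that its shortest vectors have length $1$. Its sublattices and projections are not rescaled. We write $\mathrm{vol}\,\Lambda$ for the volume of a unit cell and $v_n$ for the volume of the unit $n$-ball, so that $\phi=2^{-d}v_d/\mathrm{vol}\,\Lambda$. We put
$$b=\ln(d+2^d\phi),\qquad \ln d\le b\le d .$$
We use the standard estimates
$$2^nn^{-n/2}\le v_n\le(2\pi e/n)^{n/2}\le3\sqrt n\,v_n .$$
The first shows that a lattice $M$ of rank $n$ with no nonzero vector shorter than $1$ has
$$\mathrm{vol}\,M\ge n^{-n/2}.\tag{2}$$
The group $\mathrm{Aut}(\Lambda)$ of isometries preserving $\Lambda$ has order at most $(2d)!$, by Minkowski [12].

A *quotient* $\Lambda/M$ is the orthogonal projection of $\Lambda$ along a primitive sublattice $M$. A lattice is *perfect* if the matrices $vv^T$ of its shortest vectors span all symmetric matrices. It is *eutactic* if the identity is a positive combination of them. By Voronoi's theorem, it is extreme exactly when it has both properties [5].

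A perfect lattice contains $d$ independent unit vectors. Hence its covering radius is at most $\sqrt d/2$, and all its quotients have volume at most $1$. By (2), the sublattice $\Lambda^\circ$ generated by its shortest vectors has index at most $d^{d/2}$.

The *slope* of a lattice $M$ of rank $k$ is $\sigma(M)=(\mathrm{vol}\,M)^{1/k}$. Every lattice has a *canonical filtration* $0=\Lambda_0\subset\dots\subset\Lambda_l=\Lambda$, whose pieces $\Lambda_i/\Lambda_{i-1}$ have increasing slopes $\sigma_i$ [13]. All quotients of $\Lambda_i$ have slope at most $\sigma_i$, and all sublattices of $\Lambda/\Lambda_{i-1}$ have slope at least $\sigma_i$. The filtration is unique, so it is preserved by $\mathrm{Aut}(\Lambda)$. We define
$$\sigma_*=\sigma_l,\qquad\kappa=\sum_i\mathrm{rank}(\Lambda_i/\Lambda_{i-1})\,\sigma_i^2 .$$
Thus $\sigma_*$ is the largest slope of a quotient. By (2) and the inequality of the means, $\kappa\ge1$.

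Let $\rho_s(X)=\sum_{x\in X}e^{-\pi|x|^2/s^2}$. The *smoothed pair correlator* is
$$\bar g(r)=\frac{\mathrm{vol}\,\Lambda}{s^d}\,\rho_s(\Lambda)=\rho_{1/s}(\Lambda^*),\qquad s=r\sqrt{2\pi/d},\tag{3}$$
where the second equality is Poisson summation. This is the pair correlation function $g_2$, central particle included, averaged over the length of a Gaussian vector of mean square $r^2$. The averaging window is centered near $r$ and has width about $r/\sqrt{2d}$.

The function $\bar g$ decreases to $1$, and we define $\xi$ by $\bar g(\xi)=3/2$. Since $\sum a_i^q\le(\sum a_i)^q$ for $q\ge1$,
$$0\le\bar g(r)-1\le2^{-r^2/\xi^2}\qquad(r\ge\xi).\tag{4}$$
Equivalently, $\xi=\eta(\Lambda)\sqrt{d/2\pi}$, where the smoothing parameter $\eta(M)$ [14] is defined by $\rho_{1/\eta}(M^*)=3/2$. This length is not identical to the ones measured in Ref. [10], which use a window of fixed width.

A coset never has larger Gaussian mass than the lattice itself. For $Q=\Lambda/M$ this gives
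$$\rho_s(\Lambda\setminus M)\le\rho_s(M)\,\rho_s(Q\setminus0),\qquad\rho_{1/s}(\Lambda^*)\le\rho_{1/s}(M^*)\,\rho_{1/s}(Q^*).\tag{5}$$
Together with the argument for (4), it follows that $\eta(\Lambda)\le2\max\{\eta(M),\eta(Q)\}$.

Our main analytic tool is the **reverse Minkowski theorem**: if all sublattices of a lattice $M$ of rank at most $n$ have slope at least $\sigma$, then $\rho_{\sigma/t_n}(M)\le3/2$. Regev and Stephens-Davidowitz proved it with $t_n=10(\ln n+2)$ [15]. We use the improvement $t_n=C\sqrt{\ln2n}$ of Letwin, Reis and Rothvoss [16].

Applied to the dual lattice, the theorem gives $\eta\le t_n\sigma_*$. Conversely, a quotient $Q$ of rank $k$ has $3/2\ge\rho_{1/\eta}(Q^*)\ge\eta^{-k}\,\mathrm{vol}\,Q$. Hence
$$\tfrac23\sigma_*\le\eta\le t_d\sigma_*,\qquad\kappa\le d\sigma_*^2\le15\,\xi^2.\tag{6}$$

## III. Generation of extreme lattices by gluing

Let $p$ be a prime. A *$p$-extension* of $\Lambda$ is a lattice $\Lambda'\supset\Lambda$ of index $p$ whose new vectors are all longer than $1$. It has the same shortest vectors as $\Lambda$, so it inherits perfection and eutaxy. Adding cosets in this way goes back to Rogers [17], and Moshchevitin applied it to $A_d$ to prove (1). We apply it to every atypical lattice and then count pairs.

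Superlattices of index $p$ correspond to lines in $\Lambda/p\Lambda$. A line gives a $p$-extension unless one of its nonzero points is represented by a vector of length at most $p$. Put $r_p(\Lambda)=\dim\Lambda/(\Lambda^\circ+p\Lambda)$. Then
$$\prod_pp^{\,r_p(\Lambda)}\le[\Lambda:\Lambda^\circ]\le d^{d/2}.\tag{7}$$

**Lemma 1.** *The fraction of classes of extreme lattices that have at least $U$ $p$-extensions, at most $a$ symmetries, and $p^{r_p}\le D$, is at most $apD/U$. The same holds for perfect lattices.*

*Proof.* Count the isometry classes of pairs $\Lambda\subset\Lambda'$, where $\Lambda$ is as stated and $\Lambda'$ is a $p$-extension. Each class of $\Lambda$ occurs in at least $U/a$ of them. On the other hand, $r_p(\Lambda')\le r_p(\Lambda)+1$, so $\Lambda'$ has at most $pD$ sublattices of index $p$ containing its shortest vectors. Each class of $\Lambda'$ therefore occurs at most $pD$ times. ∎

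## IV. Packing fractions of projections

Call a perfect lattice *regular* if $\mathrm{vol}\,\Lambda\le d^4v_d$ and every quotient $Q$ of rank $k\ge1$ satisfies
$$\mathrm{vol}\,Q\le d^4\left[\frac{450\,(1+b/k)}{d}\right]^{k/2}.\tag{8}$$

**Lemma 2.** *Let $p\in[d^3,2d^3]$ be prime. A perfect lattice that is not regular has at least $p^{d-1}/2$ $p$-extensions.*

*Proof.* Put $r_0=1+d^{-2}$, so that $r_0^d\le2$. Let $f$ be the fraction of the torus $\mathbb R^d/\Lambda$ lying within distance $r_0$ of the origin. We claim that $f\le2d^{-4}$. This is immediate if $\mathrm{vol}\,\Lambda>d^4v_d$.

Suppose instead that (8) fails for $Q=P\Lambda$, where $P$ is an orthogonal projection. Put $\delta^2=4r_0^2(k+6b)/d$. Split the ball of radius $r_0$ according to whether $|Py|\le\delta$. For $y$ uniform in this ball,
$$f\le\frac{v_k\delta^k}{\mathrm{vol}\,Q}+2e^b\Pr\bigl(|Py|>\delta\bigr).$$
The first term is at most $d^{-4}$, because $2\pi e\delta^2/k\le450(1+b/k)/d$.

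For the second term, let $z$ be a standard Gaussian vector. Since $\mathbb E|z|^{2j}\ge d^j$, the even moments of $\sqrt d\,|Py|/r_0$ are at most those of $|Pz|$. Hence $\mathbb E\exp(d|Py|^2/4r_0^2)\le2^{k/2}$, and the probability is at most $e^{-6b}$. The second term is then at most $2d^{-5}$, which proves the claim.

The covering radius of $p^{-1}\Lambda$ is less than $d^{-2}$. So if a point of $p^{-1}\Lambda/\Lambda$ is within distance $1$ of the origin, its whole Voronoi cell is counted in $f$. There are thus at most $fp^d\le p^{d-1}/2$ such points. Each excludes at most one line, and there are at least $p^{d-1}$ lines. ∎

Apply Lemma 1 with $a=(2d)^{2d}$ and $D=d^{d/2}$. The fraction of lattices that are not regular is at most
$$2\cdot4^d\,d^{\,6-d/2}\le e^{-2d}.$$

For a regular lattice, (8) gives
$$\sigma(Q)^2\le\frac{C_0}{d}\left(1+\frac bk\right)\qquad(k\ge\ln d),\tag{9}$$
with $C_0=450e^8$. List the canonical slopes in decreasing order, with multiplicities given by the ranks. The $j$th is at most the slope of some quotient of rank at least $j$. Its square is therefore at most $1$ for all $j$, and at most $2C_0/j$ for $j\ge\ln d$. Summing gives
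$$\kappa\le C\ln d .\tag{10}$$

## V. Symmetries of extreme lattices

### A. Abelian groups

Let $A\subset\mathrm{Aut}(\Lambda)$ be abelian. The isotypic components of $\mathbb Q\Lambda$ give an orthogonal decomposition $\mathbb R^d=\bigoplus V_j$, with projections $\pi_j$. On $V_j$ the group acts through a character onto the $n_j$th roots of unity.

Let $F_j$ be the corresponding cyclotomic field, with degree $\varphi_j$, ring of integers $\mathcal O_j$ and discriminant $D_j$. Write $k_j=\dim V_j=m_j\varphi_j$. We recall that
$$|D_j|^{1/\varphi_j}=n_j\prod_{p\mid n_j}p^{-1/(p-1)}.\tag{11}$$

**Lemma 3.** *For every lattice, $\ln|A|\le C\kappa\ln d\,\ln\ln d$.*

The idea is to view $A$ as a set of short vectors in the ring it generates, and to show that this ring has no dense sublattice.

*Proof.* Let $\Sigma$ be the operator equal to $\sigma_i^2$ on the orthogonal complement of $\Lambda_{i-1}$ in the span of $\Lambda_i$. It commutes with $A$ and has trace $\kappa$.

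The lattice $\Sigma^{-1/2}\Lambda$ has volume $1$. It is filtered by pieces whose sublattices all have volume at least $1$, so its own sublattices do too. Its quotients therefore have volume at most $1$. Put $w_j=\mathrm{tr}\,\Sigma|_{V_j}$. By the inequality of the means, the projection $Q_T$ of $\Lambda$ onto any sum $\bigoplus_{j\in T}V_j$ satisfies
$$\mathrm{vol}\,Q_T\le\prod_{j\in T}(w_j/k_j)^{k_j/2}.\tag{12}$$

Let $R$ be the image of $\mathbb Z[A]$ in $\bigoplus F_j$, with the norm
$$\|u\|^2=\sum_j\frac{w_j}{\varphi_j}\,\mathrm{Tr}(u_j\bar u_j).$$
It is a lattice of rank at most $d$. The elements of $A$ are distinct vectors of $R$ of squared norm $\kappa$, and they act on $R$ by isometries.

Let $I$ be the first member of the canonical filtration of $R$, so that $I$ has the least slope of any sublattice. It is primitive and $A$-invariant. Hence $I=R\cap\bigoplus_{j\in T}F_j$ for some $T$. Label $T=\{1,\dots,h\}$ so that $m_1\le\dots\le m_h$.

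The $j$th components of the elements of $R$ supported on $\{1,\dots,j\}$ form a nonzero ideal $\mathfrak a_j\subset\mathcal O_j$. Writing $N$ for the ideal norm,
$$\mathrm{vol}\,I=\prod_{j\le h}N\mathfrak a_j\,|D_j|^{1/2}\,(w_j/\varphi_j)^{\varphi_j/2}.\tag{13}$$
Similarly, let
$$P_j=\{\pi_jv:\ v\in\Lambda,\ \pi_1v=\dots=\pi_{j-1}v=0\}.$$
This is an $\mathcal O_j$-lattice of rank $m_j$, and $\mathrm{vol}\,Q_{\{1,\dots,J\}}=\prod_{j\le J}\mathrm{vol}\,P_j$.

If $u\in R$ is supported on $\{1,\dots,j\}$ and $v$ is as above, then $uv=u_j\pi_jv$. Thus $\mathfrak a_jP_j\subset\Lambda$, and (2) gives
$$(N\mathfrak a_j)^{m_j}\,\mathrm{vol}\,P_j\ge k_j^{-k_j/2}.$$
Put $y_j=\ln N\mathfrak a_j+\frac12\varphi_j\ln w_j$. Comparing with (12), we find $\sum_{j\le J}m_jy_j\ge0$ for every $J\le h$. Since $1/m_j$ is nonincreasing, summation by parts yields $\sum_{j\le h}y_j\ge0$. Equations (11) and (13) now give
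$$\sigma(I)^2\ge\min_j\prod_{p\mid n_j}p^{-1/(p-1)}.$$

Suppose the right side is at least a constant $c>0$. The reverse Minkowski theorem for $R$ then gives $|A|\exp(-\pi t_d^2\kappa/c)\le3/2$, and so $\ln|A|\le C\kappa\ln d$.

In general, divide the primes up to $\ln d$ into dyadic intervals, and put all larger primes in one further class. Within each class, $\sum_{p\mid n_j}\ln p/(p-1)$ is bounded. For a dyadic interval this is Chebyshev's estimate, and for the last class it follows from $n_j\le2d^2$. The group $A$ is the product of $O(\ln\ln d)$ subgroups, one for each class, and the preceding bound applies to each. ∎

### B. The full group

Let $B\subset G=\mathrm{Aut}(\Lambda)$ be nilpotent, and let $A$ be a maximal abelian normal subgroup of $B$. Then $A$ is its own centralizer in $B$, so $B/A$ acts faithfully on the character group of $A$.

The characters occurring in $\mathbb C^d$ number at most $d$ and are permuted by $B$. At most $\log_2|A|$ of them suffice to generate the character group. Consequently $|B|\le|A|\,d^{\log_2|A|}$.

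Sabatini, building on work of Pyber, proved that every finite group $G$ of order at least $3$ has a nilpotent subgroup of order at least $|G|^{1/(32\log\log|G|)}$ [18]. With Lemma 3 this gives, whenever $|G|\ge16$,
$$\frac{\ln|G|}{\ln\ln|G|}\le C\kappa\,(\ln d)^2\ln\ln d .\tag{14}$$
For regular lattices, (10) and (14) prove **Theorem 1(c)**. For arbitrary lattices, (6), (14) and $|G|\le(2d)!$ prove **the inequality of Theorem 3**.

### C. Counting symmetric lattices

For an abelian group $A\subset\mathrm{Aut}(\Lambda)$, let $\nu(\chi)d$ be the multiplicity of the character $\chi$ in $\mathbb C^d$. Define
$$\theta(A)=\sum_\chi\nu(\chi)^2=d^{-2}\sum_jk_jm_j\le\max_\chi\nu(\chi).$$

**Lemma 4.** *Fix a constant $K$. At most $\exp[0.45\,d^2\ln d+O(d^2)]$ classes of perfect lattices have an abelian group $A$ of symmetries of one of the following kinds:*

- *(i) $|A|\le K$ and $\theta(A)\le0.15$;*
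- *(ii) $|A|$ is prime, $\theta(A)\le0.04$, and the fixed space of $A$ has dimension at most $0.04\,d$.*

*Proof.* Put $n=|A|$, so that $n\le d+1$. The group and its multiplicities can be chosen in $d^{O(1)}$ ways. We count first the underlying module and then the quadratic form.

By Banaszczyk's transference theorem [19], $\Lambda^*$ contains $d$ independent vectors of length at most $d$. Since $n\pi_j\in\mathbb Z[A]$, the lattice $\Gamma_j=\Lambda^*\cap V_j$ contains a free module $M_j\cong\mathcal O_j^{m_j}$ whose standard $\mathbb Z$-basis has lengths at most $nd$. The dual of $\Gamma_j$ is a quotient of $\Lambda$, so $\mathrm{vol}\,\Gamma_j\ge1$. Hence $[\Gamma_j:M_j]\le(nd)^{k_j}$.

The submodules of $\mathcal O_j^m$, counted by index, have Dirichlet series $\prod_{i=0}^{m-1}\zeta_{F_j}(z-i)$ [20]. By duality the same holds for overmodules. Setting $z=m+1$ shows that at most $3^{\varphi_j}X^{m+1}$ of them have index at most $X$. All the $\Gamma_j$ can therefore be chosen in at most
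$$\exp[\theta d^2\ln(nd)+O(d\ln d)]$$
ways.

Let $V_1$ be the largest component. The group $\Lambda^*/\bigoplus\Gamma_j$ is annihilated by $n$ and generated by $d-k_1$ elements. This leaves at most $n^{d(d-k_1)}$ choices for $\Lambda^*$.

Use as coordinates the scalar products with the basis of $\bigoplus M_j$. Then $\Lambda$ is a known sublattice of $\mathbb Z^d$ with a known action of $A$. Its shortest vectors have coordinates at most $nd$ in absolute value. It remains to count the invariant perfect forms with this property, for which we adapt van Woerden's volume argument [6].

The space $S$ of invariant symmetric tensors has dimension $m\le(\theta d^2+d)/2$. By perfection it is spanned by the integer matrices
$$T_v=\sum_{g\in A}(gv)(gv)^T,$$
with $v$ a shortest vector. Their entries are at most $n^3d^2$ in absolute value. For each form choose $m$ independent $T_v$, and take the simplex they span with $0$.

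If $q$ and $q'$ are two such forms, then $\langle q,T\rangle\le\langle q',T\rangle$ on the simplex of $q$, since both have minimum $1$. If the simplices had a common interior point, the invariant form $q-q'$ would vanish on an open subset of $S$, forcing $q=q'$.

Project $S$ isomorphically onto $m$ of the matrix entries. The simplices have disjoint interiors and volumes at least $1/m!$, and they lie in a cube of side $2n^3d^2$. There are thus at most $(2n^3d^4)^m$ forms.

Altogether, the logarithm of the number of classes is at most
$$\theta d^2\left(3\ln d+\tfrac52\ln n\right)+d(d-k_1)\ln n+O(d^2).$$
The coefficient of $d^2\ln d$ is at most $0.45$ in case (i) and at most $0.26$ in case (ii). ∎

By (1), these lattices form a fraction less than $e^{-2d}$ of the extreme lattices, and also of the perfect ones.

## VI. Decorrelation principle for extreme lattices

### A. Typical lattices

For a threshold $\alpha$, let $M_\alpha$ be the last member of the canonical filtration whose slopes are all at most $\alpha$. Put $Q_\alpha=\Lambda/M_\alpha$. Then $\eta(M_\alpha)\le t_d\alpha$, and all sublattices of $Q_\alpha$ have slope greater than $\alpha$.

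Let $\Lambda$ be regular, and take $\alpha^2=2C_0b/(d\ln d)$. By (9), $Q_\alpha$ has rank less than $\ln d$. Hence $\eta(Q_\alpha)\le C\sigma_*\sqrt{\ln\ln d}$, and (5) gives
$$\xi\le C\sqrt b+C\sigma_*\sqrt{d\ln\ln d}.\tag{15}$$
Since $b\le d$ and $\sigma_*\le1$, this proves **Theorem 1(a)**.

The second term of (15) comes from a few directions in which the lattice may be widely layered. The large primes of Lemma 2 cannot remove these layers, so we now use primes of size $\ln d$.

**Lemma 5.** *There is an absolute constant $C_1$ with the following property. If $\Lambda$ is regular and*
$$d\sigma_*^2>C_1\,b\,(\ln d)^2\ln\ln d,\tag{16}$$
*then $\Lambda$ has at least $p^{d-1}/2$ $p$-extensions for every prime $p\in[4\ln d,8\ln d]$.*

*Proof.* Put $s=p\sqrt{2\pi/d}$. We first bound $\bar g(p)$.

Take $\alpha^2=2C_0/d$. By (9), the rank $k$ of $Q_\alpha$ is less than $b$, and by (8), $\mathrm{vol}\,Q_\alpha\le e^{5b}\alpha^k$. Since $s\ge t_d\alpha$, we have $\rho_{1/s}(M_\alpha^*)\le3/2$.

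Put $s'=\alpha/t_d$, so that $s'\le s$. Poisson summation and the reverse Minkowski theorem give
$$\rho_{1/s}(Q_\alpha^*)\le\rho_{1/s'}(Q_\alpha^*)=\frac{\mathrm{vol}\,Q_\alpha}{s'^{\,k}}\,\rho_{s'}(Q_\alpha)\le\tfrac32\,e^{5b}\,t_d^{\,b}.$$
By (5), $\ln\bar g(p)\le Cb\ln\ln d$.

Now let $Q=\Lambda/M$ be the last piece of the canonical filtration. All its sublattices have slope at least $\sigma_*$, and in particular its nonzero vectors have length at least $\sigma_*$. Condition (16) implies $\sqrt2\,s\le\sigma_*/t_d$. Therefore
$$\rho_s(Q\setminus0)\le e^{-\pi\sigma_*^2/2s^2}\,\rho_{\sqrt2s}(Q\setminus0)\le e^{-d\sigma_*^2/4p^2}.$$

Let $Z$ be the number of vectors of $\Lambda\setminus M$ of length at most $p$. Using (5), $\rho_s(M)\le\rho_s(\Lambda)$ and (3),
$$Z\le e^{d/2}\rho_s(\Lambda\setminus M)\le3\sqrt d\;e^b\,p^d\,\bar g(p)\,e^{-d\sigma_*^2/4p^2}.$$
By (16), $d\sigma_*^2/4p^2\ge C_1b\ln\ln d/256$. For large $C_1$ we get $Z\le p^{d-1}/2$.

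At least $p^{d-1}$ lines of $\Lambda/p\Lambda$ lie outside the image of $M$. Only vectors of $\Lambda\setminus M$ can exclude such a line, so at most $Z$ of them are excluded. ∎

By the prime number theorem, the logarithms of the primes in $[4\ln d,8\ln d]$ sum to more than $2\ln d$. By (7), every perfect lattice therefore has $r_p\le d/4$ for one of these primes. Regular lattices have $|\mathrm{Aut}|\le e^d$ by Sec. V B.

Apply Lemma 1 separately for each prime. The regular lattices satisfying (16) form a fraction at most
$$\sum_p2e^d\,p^{\,2-3d/4}\le e^{-2d}.$$
For the remaining regular lattices, (15) proves **Theorem 1(b)**.

The same length controls higher correlations. Smooth the $(n+1)$-point function with $n$ Gaussian vectors whose expected Gram matrix is $W$, including coincident particles as in (3). Poisson summation gives
$$\sum_{u_1,\dots,u_n\in\Lambda^*}\exp\Bigl(-\frac{2\pi^2}{d}\sum_{i,j}W_{ij}\,u_i\cdot u_j\Bigr).$$
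If all eigenvalues of $W$ are at least $r^2$, this lies between $1$ and $\bar g(r)^n$. By (4), it tends to $1$ whenever $n\,2^{-r^2/\xi^2}\to0$.

### B. The best and the worst packers

We prove **Theorem 2**. In our scaling, the duals of $A_d$ and $D_d$ each contain at least $2d$ nonzero vectors of squared length at most $2$ [1]. Thus $2d\,e^{-2\pi\eta^2}\le1/2$, which gives $\xi^2\ge d\ln(4d)/4\pi^2$. This order is the largest possible for a perfect lattice, by (6) and $\sigma_*\le1$.

A densest lattice is perfect and has no $p$-extension. By Lemmas 2 and 5, it is regular and violates (16). So (15) gives (a) and (b).

Finally, choose $d\le3n$ maximizing $3^d\phi_{\max}(d)$, with the conventions $v_0=\phi_{\max}(0)=1$. Minkowski's bound shows that the maximum is at least $(27/8)^n>3^n$, so $d>n$. For a quotient $Q=\Lambda/M$ of rank $k$ of a densest lattice,
$$\mathrm{vol}\,Q=\frac{\mathrm{vol}\,\Lambda}{\mathrm{vol}\,M}\le2^{-k}\,\frac{v_d}{v_{d-k}}\,\frac{\phi_{\max}(d-k)}{\phi_{\max}(d)}\le\left(\tfrac32\,v_d^{1/d}\right)^k,$$
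because $v_j^{1/j}$ decreases with $j$. Hence $\sigma_*\le C/\sqrt d$, and (6) gives $\xi\le C\sqrt{\ln d}$.

### C. Decorrelation and symmetries

We prove **Theorem 1(d)**. Assume (V). Let $\Lambda$ be regular, violate (16), and lie outside the exceptional set of Lemma 4, with $K$ to be chosen below. Then $b\le2d/\ln^4d$.

Let $g\ne1$ be a symmetry. Let $Y$ be the image of $1-g$, of dimension $k=xd$, and let $Q$ be the projection of $\Lambda$ onto $Y$. Then $(1-g)Q\subset\Lambda$. The nonzero vectors of $Q$ therefore have length at least $1/2$, and $\sigma(Q)^2\ge1/4k$ by (2).

If $k<\ln d$, this would imply (16), so $k\ge\ln d$. Now (9) gives $k+b\ge d/4C_0$, and hence
$$x\ge1/5C_0 .\tag{17}$$

Next we compare with the packing bounds in lower dimensions, as is done for automorphisms of extremal lattices in Ref. [21]. By (V), any sublattice of $\Lambda$ of rank $n$ has volume at least $(2\pi e/n)^{n/2}e^{-o(d)}$, uniformly in $n$. Apply this to the fixed lattice of $g$ and to $(1-g)Q$, and use $\mathrm{vol}\,\Lambda\le d^4v_d$. With $H(x)=-x\ln x-(1-x)\ln(1-x)$, we obtain
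$$H(x)\le\frac2d\,\ln\det(1-g)|_Y+o(1),\tag{18}$$
uniformly in $g$. By Galois symmetry, the eigenvalues of order $p^i$ contribute on average $\ln p/[(p-1)p^{i-1}]\le2^{1-i}$ each to $\ln\det$.

By (17), there is an absolute $\epsilon>0$ such that $H(x)\le\epsilon$ forces $x\ge0.96$. Choose $p_0\ge100$ so that $2\ln p/(p-1)\le\epsilon/2$ for $p>p_0$. Choose an integer $J\ge5$ with $2(1/J+2^{-J})\le\epsilon/2$. Set $K=p_0^{J^2+J+1}$. We exclude three kinds of subgroup.

*Cyclic of prime order $p>p_0$.* Equation (18) gives $x\ge0.96$. Then $\theta=(1-x)^2+x^2/(p-1)\le0.04$, which is case (ii) of Lemma 4.

*Cyclic of order $p^{J^2+J+1}$, with $p\le p_0$.* Let $g$ be a generator. For some $j\in\{J,2J,\dots,J^2\}$, at most a fraction $1/J$ of its eigenvalues have order in $(p^j,p^{j+J}]$. For $g^{p^j}$, the right side of (18) is then at most $\epsilon/2+o(1)$. So at most a fraction $0.04$ of the eigenvalues of $g$ have order at most $p^j$. Every other eigenvalue has at least $2^J$ Galois conjugates, all with the same multiplicity. Hence $\max\nu\le0.04$, which is case (i).

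*The group $(\mathbb Z/p)^9$, with $p\le p_0$.* For each $g\ne1$, equations (17) and (18) give
$$H(x)/x\le2\ln p/(p-1)+o(1).$$
The function $H(x)/x$ is decreasing. At $x=6(p-1)/7p$ it compares with the right side as follows.

| $p$ | 2 | 3 | 5 | 7 | 11 | $\ge13$ |
|---|---|---|---|---|---|---|
| $H(x)/x$ exceeds | 1.59 | 1.19 | 0.90 | 0.78 | 0.67 | 0.47 |
| $2\ln p/(p-1)$ is below | 1.39 | 1.10 | 0.81 | 0.65 | 0.48 | 0.43 |

Thus $\mathrm{tr}\,g/d=1-px/(p-1)\le1/7$. Averaging the trace over the kernel of any character $\chi$ gives $\nu(\chi)\le1/7+p^{-8}<0.15$. This is again case (i).

Consequently only primes up to $p_0$ divide $|\mathrm{Aut}(\Lambda)|$, and its abelian subgroups have bounded rank and exponent. Every Sylow subgroup has a self-centralizing abelian normal subgroup, so it too has bounded order. Hence $|\mathrm{Aut}(\Lambda)|\le C$.

The three exceptional sets together form a fraction at most $3e^{-2d}\le e^{-d}$, which completes the proof of Theorem 1.

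## VII. Conclusions and open questions

Three trends seen in Ref. [10] persist in high dimensions in the forms proved above. The mean symmetry exponent $\langle d^{-1}\ln|\mathrm{Aut}|\rangle$ of extreme lattices is at most $(\ln d)^{3+o(1)}/d$. Typical and densest lattices decorrelate faster than $A_d$ and $D_d$. A large symmetry group forces a large correlation length. If Venkatesh's conjecture holds, typical extreme lattices have a bounded number of symmetries and $\xi\le(\ln d)^{3/2+o(1)}$.

The results fall short of the full decorrelation principle, since we have not shown that $\bar g(r)\to1$ at a fixed distance $r$. We also cannot rule out that most extreme lattices are exponentially denser than Minkowski's bound. In that case (b) would add nothing to (a), and the hypothesis of (d) would fail. Our constants are too large to say anything about $d\le19$.

Is the typical symmetry group just $\{\pm1\}$? Lemma 4 is too crude to exclude a single extra involution. Can the logarithmic factors in Theorem 3 be reduced to one? The lattices of the Appendix show that at least one is needed.

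## Appendix. Extreme lattices with adjustable symmetry

We prove the second part of Theorem 3 by a standard averaging argument [22].

Take a prime $p$ between $(\sqrt n/20)^n$ and twice that number. Let
$$M=\mathbb Z^n+\mathbb Z\,c/p,$$
with $c$ uniform modulo $p$. Each point of $p^{-1}\mathbb Z^n\setminus\mathbb Z^n$ lies in $M$ with probability at most $p^{1-n}$. At most $(2p)^nv_n$ of these points have length at most $\sqrt2$. The expected number of such short points in $M$ is thus at most $2^npv_n$, which tends to $0$.

Each point of $\mathbb Z^n\setminus p\mathbb Z^n$ lies in $M^*$ with probability $1/p$. For $s=200/\sqrt n$ and large $n$,
$$\mathbb E\,\rho_{1/s}(M^*\setminus0)\le\frac{(1+1/s)^n}{p}+\rho_{1/s}(p\mathbb Z^n\setminus0)\le2\cdot5^{-n}.$$
So for some $c$, all vectors of $M\setminus\mathbb Z^n$ are longer than $\sqrt2$, and $\rho_{1/s}(M^*)\le1+4^{-n}$.

In the orthogonal sum of $m$ copies of $M$, define
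$$L=\Bigl\{x\in M^m:\ p\sum_{i=1}^dx_i\text{ is even}\Bigr\}.$$
Then $L\cap\mathbb Z^d=D_d$, and all other vectors of $L$ are longer than $\sqrt2$. Hence $L$ has the same shortest vectors as the extreme lattice $D_d$, and it is extreme. Permuting the $m$ blocks preserves $L$, so $|\mathrm{Aut}(L)|\ge m!$.

Since $(1+4^{-n})^m\le3/2$ for $m\le2^n$, we have $\eta(M^m)\le s$. Since $L\supset2M^m$, it follows that $\eta(L)\le2s$. The lattice $L/\sqrt2$ therefore has $\xi^2\le Cd/n=Cm$.
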